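\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{times}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newenvironment{bsmallmatrix}{\left[\begin{smallmatrix}}{\end{smallmatrix}\right]}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\XX}{{\mathfrak S}}

\title{A short proof of the classification of thin Jordan schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Muzychuk, Pech and Woldar showed that nonregular thin Jordan schemes correspond to finite abelian groups, and regular ones to finite ring-alternative loops. We give a short proof of this classification that uses no structure theory of loops. The regular case reduces to the fact that a matrix with constant diagonal and trace zero has zero diagonal. We also give a direct proof that the schemes of nonassociative ring-alternative loops are autonomous.
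\end{abstract}
\maketitle

\section{Introduction}

A Jordan scheme is defined like an association scheme, except that the span of its adjacency matrices need only be closed under the Jordan product. The notion goes back to work of Shah on block designs \cite{Sha59}. It was taken up by Bailey \cite{Bai04} and Cameron, and its general theory was begun by Klin, Muzychuk and Reichard \cite{KMR19,MRK22}.

Thin association schemes are the same thing as finite groups. Muzychuk, Pech and Woldar \cite{MPW25} found the Jordan counterpart of this fact. They proved that the rank of a Jordan scheme is at most $3/2$ times its order, that equality characterizes the nonregular thin schemes, and that these are classified by finite abelian groups. They proved that the regular thin schemes correspond to finite ring-alternative loops (RA-loops). They also showed that the scheme of a nonassociative RA-loop is autonomous. Ohisa and Yanagisawa \cite{OY26} have since used the classification to determine the adjacency algebras. Here we prove all the quoted results of \cite{MPW25} directly from the definitions.

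The main difficulty lies in the regular case. The Jordan condition says that a certain loop ring is left alternative, and one has to show that it is also right alternative. In \cite{MPW25} this is done by studying the elements that associate with a given pair, deriving both Bol identities, and applying Moufang's theorem and the characterization of RA-loops by Chein and Goodaire \cite{CG86}. One could instead quote a theorem of Kunen \cite{Kun98}, which answers a question of \cite{CG88}: in characteristic other than $2$, either alternative law for a loop ring implies the other. Kunen's theorem covers infinite loops as well. For finite loops we replace all of this with the identity
\[
XYZ-YZX=(XY+YX)Z-Y(XZ+ZX).
\]
In a regular Jordan scheme the right side has constant diagonal, and the left side has trace zero. So the diagonal vanishes, and for thin schemes this says exactly that inversion is an anti-automorphism of the loop. No case distinction is needed. Two ingredients of this argument are old. Traces have been used on one-sided alternative algebras since Albert \cite{Alb49}, and exchanging left and right by inversion is a standard device, applied in \cite{MPW25} to the Bol identities.

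Section 2 fixes the terminology. Section 3 contains the classification: the rank bound comes first, the nonregular case is read off from one Jordan product in Subsection 3.1, and the regular case occupies Subsection 3.2. There we also show that the loop does not depend on the base point, a matter left open in \cite{MPW25}, so that the correspondence is a bijection of isomorphism classes. Section 4 proves autonomy. Unlike the original proof, it needs neither the explicit description of RA-loops \cite{JLM95} nor Scott's theorem on half-automorphisms \cite{Sco57}.

\section{Background Material}

\subsection{Relations and matrices}
Let $\Omega$ be a nonempty finite set. We identify a relation $s\subseteq\Omega^2$ with its $\{0,1\}$-adjacency matrix over $\Q$, and write $s^t$ for its transpose and $d_s(\alpha)$ for the sum of its row $\alpha$. The relation is \emph{regular} if $d_s$ is constant, and \emph{thin} if no row or column contains more than one $1$. The identity matrix is $1$ and the all-ones matrix is $J$. A permutation matrix is identified with the permutation it induces on the basis $\Omega$ of the space of column vectors. Thus $ab\,\omega=a(b(\omega))$ and $a^t=a^{-1}$.

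Suppose that $S$ is a set of permutation matrices with sum $J$. Then exactly one member of $S$ sends a given point to another given point. Hence a matrix in the span $\Q S$ is determined by any one of its columns. In particular,
\begin{equation}\label{perm}
\text{every permutation matrix in $\Q S$ belongs to $S$.}
\end{equation}

We normalize the Jordan product as $X\star Y=XY+YX$. A subspace closed under $\star$ is closed under powers and under the triple product
\begin{equation}\label{triple}
XYZ+ZYX=\tfrac12\bigl((X\star Y)\star Z+X\star(Y\star Z)-(X\star Z)\star Y\bigr).
\end{equation}
In particular, it contains $XYX$ whenever it contains $X$ and $Y$.

\subsection{Jordan schemes}
A \emph{rainbow} is a pair $(\Omega,S)$ in which $S$ is a partition of $\Omega^2$, closed under transposition, such that $1$ is a sum of members of $S$. These members are the \emph{basic relations}, $|S|$ is the \emph{rank}, and $|\Omega|$ is the \emph{order}. The span $\cA=\Q S$ consists of the matrices that are constant on each basic relation. A rainbow is regular, thin or symmetric if all its basic relations are. An \emph{isomorphism} of rainbows is a bijection of the point sets that carries one partition onto the other.

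A rainbow is a \emph{coherent configuration} if $\cA$ is closed under matrix multiplication. It is a \emph{Jordan scheme} if $1\in S$ and $\cA$ is closed under $\star$. In a Jordan scheme every matrix of $\cA$ has constant diagonal.

\begin{remark}
Working over $\Q$ amounts to the usual definition by intersection numbers. For thin relations $r,s$ the entries of $r\star s$ lie in $\{0,1,2\}$, so every field of characteristic other than $2$ yields the same thin Jordan schemes.
\end{remark}

\subsection{Ring-alternative loops}
A \emph{loop} $(L,\diamond)$ is a set with a product and an identity element in which all left and right translations are bijective. We write $\ell_a$ for the left translation $x\mapsto a\diamond x$, and
\[
[x,y,z]=(x\diamond y)\diamond z-x\diamond(y\diamond z)
\]
for the associator in a loop ring. A loop is an \emph{RA-loop} if, for every commutative associative ring $R$, the loop ring $RL$ satisfies the alternative laws $[x,x,y]=[x,y,y]=0$. As in \cite{MPW25}, groups count as RA-loops.

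A loop is an RA-loop if and only if the following hold in $\Q L$ for all $a,b,c\in L$:
\begin{align}
[a,b,c]&=-[b,a,c],\tag{L}\label{L}\\
[a,b,c]&=-[a,c,b].\tag{R}\label{R}
\end{align}
Indeed, these are the linearized alternative laws. Conversely, they imply $[a,a,c]=[a,c,c]=0$, and the alternative laws in $RL$ follow by expanding in the basis $L$. Written out, \eqref{L} says that
\begin{equation}\label{jordan}
\ell_a\star\ell_b=\ell_{a\diamond b}+\ell_{b\diamond a}\qquad(a,b\in L).
\end{equation}

\section{Thin Jordan schemes}

We start from the description of nonregular Jordan schemes given by Muzychuk, Reichard and Klin \cite[Proposition 2.2]{MRK22}. For completeness we include a condensed form of their proof.

\begin{prop}\label{halves}
Let $(\Omega,S)$ be a nonregular Jordan scheme. Then $\Omega$ splits into sets $\Omega_0,\Omega_1$ of equal size such that each $s\in S$ is of one of two kinds:
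\begin{enumerate}[(a)]
\item $s\subseteq\Omega_0^2\cup\Omega_1^2$, and all row and column sums of $s$ are equal;
\item $s\subseteq\Omega_i\times\Omega_{1-i}$ for some $i$, and all row and column sums of this block of $s$ are equal.
\end{enumerate}
\end{prop}

\begin{proof}
For $s\in S$ the diagonal of $s\star s^t$ is constant, that is,
\begin{equation}\label{degree}
d_s(\alpha)+d_{s^t}(\alpha)=k_s>0\qquad(\alpha\in\Omega).
\end{equation}
Choose a nonregular $s$, and let $\Omega_0$ and $\Omega_1$ be the sets on which $d_s$ is largest and smallest. The entry $(s\star J)_{\alpha\beta}=d_s(\alpha)+k_s-d_s(\beta)$ is largest exactly on $\Omega_0\times\Omega_1$, so this set is a union of basic relations. Apply \eqref{degree} to any one of them, say $r$. It shows that $\Omega=\Omega_0\cup\Omega_1$ and that all row and column sums of the block equal $k_r$. Hence $|\Omega_0|=|\Omega_1|$, and $r$ and $r^t$ are of kind (b).

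Every other basic relation $u$ lies in $\Omega_0^2\cup\Omega_1^2$. Suppose that $u$ is not regular. Then $u$ defines a splitting $\Omega_0',\Omega_1'$ in the same way. Some pair in $\Omega_0\times\Omega_1$ has its ends in different new parts, because a complete bipartite graph is connected. The nonzero rows of the basic relation containing this pair form both $\Omega_0$ and one of the $\Omega_i'$. So the two splittings coincide, and $d_u$ is constant on each $\Omega_i$. Counting $u\cap\Omega_i^2$ by rows and by columns now gives $d_u=k_u/2$ everywhere, a contradiction. Thus $u$ is regular, and by \eqref{degree} it is of kind (a).
\end{proof}

\begin{prop}\label{rank}
A regular Jordan scheme has $|S|\le|\Omega|$, and a nonregular one has $|S|\le\frac32|\Omega|$. In each case equality holds if and only if the scheme is thin.
\end{prop}

\begin{proof}
In the regular case let $T=\{\alpha\}\times\Omega$ for some point $\alpha$. In the nonregular case let $T=(\{\alpha\}\times\Omega)\cup(\{\beta\}\times\Omega_0)$, where $\alpha\in\Omega_0$ and $\beta\in\Omega_1$. For each $s\in S$, the number $|s\cap T|$ is the common value of the nonzero row and column sums of $s$. Hence $|S|\le|T|$, with equality if and only if all these values are $1$.
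\end{proof}

\subsection{Nonregular thin Jordan schemes}

\begin{definition}[\cite{MPW25}]
Let $G$ be a finite abelian group, realized by permutation matrices in its regular representation. Then $\cJ(G)$ is the rainbow of order $2|G|$ with basic relations
\[
\begin{bmatrix}g&0\\0&g\end{bmatrix},\qquad
\begin{bmatrix}0&g\\0&0\end{bmatrix},\qquad
\begin{bmatrix}0&0\\g&0\end{bmatrix}\qquad(g\in G).
\]
\end{definition}

\begin{theorem}\label{nonregular}
Let $G$ and $H$ range over finite abelian groups.
\begin{enumerate}[(a)]
\item Each $\cJ(G)$ is a nonregular thin Jordan scheme.
\item Each nonregular thin Jordan scheme is isomorphic to some $\cJ(G)$.
\item $\cJ(G)\cong\cJ(H)$ if and only if $G\cong H$.
\end{enumerate}
\end{theorem}

\begin{proof}
{\sl Proof of (a):} For $A,B,C\in\Q G$, the square of $\begin{bsmallmatrix}A&B\\C&A\end{bsmallmatrix}$ has equal diagonal blocks, since $BC=CB$. So the span of $\cJ(G)$ is closed under squares, and hence under $\star$. The remaining properties are clear.
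\smallskip

{\sl Proof of (b):} By Proposition~\ref{halves}, the basic relations in $\Omega_0\times\Omega_1$ are $\begin{bsmallmatrix}0&g\\0&0\end{bsmallmatrix}$, where $g$ runs over a set $G$ of permutation matrices with sum $J$. Number the points of $\Omega_1$ so that $1\in G$. For $g,h\in G$, the span $\cA$ contains
\[
\begin{bmatrix}0&g\\0&0\end{bmatrix}\star\begin{bmatrix}0&h\\0&0\end{bmatrix}^t
=\begin{bmatrix}gh^{-1}&0\\0&h^{-1}g\end{bmatrix}.
\]
This permutation matrix is a sum of regular basic relations, so it is a single basic relation. For $h=1$ we obtain the relations $\begin{bsmallmatrix}g&0\\0&g\end{bsmallmatrix}$, and these already cover $\Omega_0^2\cup\Omega_1^2$. Therefore $gh^{-1}=h^{-1}g\in G$ for all $g,h\in G$. Thus $G$ is a regular abelian group, and the scheme is $\cJ(G)$.
\smallskip

{\sl Proof of (c):} The regular basic relations of $\cJ(G)$ form a group isomorphic to $G$. Conversely, isomorphic groups have equivalent regular representations.
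\end{proof}

\subsection{Regular thin Jordan schemes}

The next statement is the key to this case. It does not require thinness.

\begin{prop}\label{cyclic}
Let $(\Omega,S)$ be a regular Jordan scheme, and let $X,Y,Z\in\cA$. Then $XYZ$ and $YZX$ have the same diagonal.
\end{prop}

\begin{proof}
For $r,s\in S$, the entry $(rs)_{\omega\omega}$ is $d_r(\omega)$ if $s=r^t$, and is $0$ otherwise. So the product of any two matrices of $\cA$ has constant diagonal. Hence so does
\[
XYZ-YZX=(X\star Y)Z-Y(X\star Z).
\]
This matrix has trace zero, so the constant is zero.
\end{proof}

From now on $(\Omega,S)$ is a regular thin Jordan scheme. Then $S$ is a set of permutations with sum $J$ that contains $1$ and is closed under inversion. Proposition~\ref{cyclic} becomes
\begin{equation}\label{fix}
\text{$abc$ and $bca$ have the same fixed points}\qquad(a,b,c\in S).
\end{equation}

Following \cite{MPW25}, fix a base point $\omega\in\Omega$ and define $a\diamond b\in S$ by
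\[
(a\diamond b)\,\omega=ab\,\omega.
\]
The bijection $x\mapsto x\omega$ from $S$ to $\Omega$ identifies the left translation $\ell_a$ with the permutation $a$. Also, $x\diamond a=b$ has exactly one solution, namely the member of $S$ that sends $a\omega$ to $b\omega$. So $(S,\diamond)$ is a loop with identity $1$, which we call the \emph{loop at $\omega$}. For any finite loop $L$ put $\XX(L)=(L,\{\ell_a\}_{a\in L})$. We have just seen that $(\Omega,S)\cong\XX(S,\diamond)$.

\subsubsection{The loops are the RA-loops}

\begin{theorem}\label{regular}
\leavevmode
\begin{enumerate}[(a)]
\item The loop of a regular thin Jordan scheme at any base point is an RA-loop.
\item If $L$ is a finite RA-loop, then $\XX(L)$ is a regular thin Jordan scheme, and its loop at the identity of $L$ is isomorphic to $L$.
\end{enumerate}
Consequently, the left translations of a finite loop form a Jordan scheme if and only if the loop is an RA-loop, and every regular thin Jordan scheme arises in this way.
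\end{theorem}

\begin{proof}
{\sl Proof of (a):} The matrices $a\star b$ and $a\diamond b+b\diamond a$ lie in $\cA$ and have the same column $\omega$, so they are equal. This is \eqref{jordan}, and so \eqref{L} holds. Next, by \eqref{fix},
\[
a\diamond b=c\iff c^{-1}ab\,\omega=\omega\iff abc^{-1}\omega=\omega\iff b^{-1}\diamond a^{-1}=c^{-1}.
\]
Thus inversion is an anti-automorphism of the loop. Its linear extension sends $[a,b,c]$ to $-[c^{-1},b^{-1},a^{-1}]$, and therefore turns \eqref{L} into \eqref{R}.
\smallskip

{\sl Proof of (b):} The left translations include $1$ and have sum $J$. By \eqref{jordan} their span is closed under $\star$, and hence under powers. Since $L$ is finite, $\ell_a^t=\ell_a^{-1}$ is a positive power of $\ell_a$, so it is a left translation by \eqref{perm}. Thus $\XX(L)$ is a regular thin Jordan scheme. Finally, $\ell_a\ell_b$ and $\ell_{a\diamond b}$ agree at the identity of $L$, so $a\mapsto\ell_a$ is an isomorphism onto the loop at that point. This last observation applies whenever $\XX(L)$ is a Jordan scheme, which together with (a) gives the final assertion.
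\end{proof}

\begin{remark}
The Moufang property now costs one line. By \eqref{triple} and \eqref{perm} we have $aba\in S$, and $[a,b,a]=0$, so $aba=(a\diamond b)\diamond a$. This is the Moufang identity $a\diamond(b\diamond(a\diamond x))=((a\diamond b)\diamond a)\diamond x$. If the scheme is symmetric, then inversion is trivial and the loop is commutative. In that case $ab+ba=2(a\diamond b)$, so $S$ is an elementary abelian $2$-group.
\end{remark}

\subsubsection{The base point does not matter}

It remains to compare isomorphism classes. We use two observations, both of which return in Section 4. First, the definition of $\diamond$ gives
\begin{equation}\label{assoc}
[a,b,w]=0\iff (a\diamond b)^{-1}ab\ \text{ fixes }\ w\omega.
\end{equation}
In particular, $ab\in S$ if and only if $[a,b,w]=0$ for all $w\in S$. Second, for $a,b\in S$,
\begin{equation}\label{commute}
\text{if $ab$ and $ba$ agree at one point, then $ab=ba\in S$.}
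\end{equation}
Indeed, $a\star b$ then shares a column with $2c$ for some $c\in S$. So $ab+ba=2c$, which forces $ab=ba=c$.

In the language of loops, the next statement says that RA-loops are left conjugacy closed. This is known from their structure theory \cite{CG86,GJM96}, but a direct proof is short.

\begin{prop}\label{conj}
If $a,b\in S$, then $a^{-1}ba\in S$.
\end{prop}

\begin{proof}
If $ba\in S$, then $a^{-1}ba=a^{-1}\star(ba)-b$ lies in $\cA$, and \eqref{perm} applies.

Otherwise, choose $w$ with $[a,b,w]=-[b,a,w]\ne0$, and put $c=a\diamond b$ and $v=a\diamond w$. By \eqref{fix}, the permutations $c^{-1}ab$, $abc^{-1}$ and $a^{-1}(abc^{-1})a$ have the same set of fixed points. This set is therefore invariant under $a$, and \eqref{assoc} gives $[a,b,v]\ne0$.

A nonzero associator is a difference of two distinct loop elements. So we may equate the subtracted terms in $[a,b,w]=-[a,w,b]$ and in $[b,a,v]=[a,v,b]$, obtaining
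\[
a\diamond(b\diamond w)=v\diamond b,\qquad b\diamond(a\diamond v)=a\diamond(v\diamond b).
\]
Together these say that $ba^2$ and $a^2b$ agree at $w\omega$. Since $a^2\in S$, we get $ba^2\in S$ from \eqref{commute}. Hence $a^{-1}ba=a^{-1}(ba^2)a^{-1}\in S$ by \eqref{triple} and \eqref{perm}.
\end{proof}

\begin{theorem}\label{bijection}
The map $L\mapsto\XX(L)$ induces a bijection from the isomorphism classes of finite RA-loops to the isomorphism classes of regular thin Jordan schemes.
\end{theorem}

\begin{proof}
An isomorphism $f$ of schemes induces an isomorphism $x\mapsto fxf^{-1}$ from the loop at $\omega$ to the loop at $f(\omega)$. By Proposition~\ref{conj}, every member of $S$ is an isomorphism of $(\Omega,S)$ onto itself, and these members send $\omega$ to every point. So the isomorphism class of the loop depends only on that of the scheme. By Theorem~\ref{regular}, passing to the loop is inverse to $L\mapsto\XX(L)$.
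\end{proof}

The isomorphism criterion in \cite{MPW25} is phrased in terms of half-isomorphisms of loops. We use Theorem~\ref{bijection} in its place and do not study half-isomorphisms here.

\section{Autonomy of thin Jordan schemes}

Let $(\Omega,C)$ be a coherent configuration with span $\cB$. Let $\Phi$ be a group of permutations of $C$ whose linear extensions preserve $\star$. The unions of the $\Phi$-orbits on $C$ form the \emph{algebraic fusion} of $(\Omega,C)$ by $\Phi$. A Jordan scheme is \emph{autonomous} if it cannot be obtained in this way.

The members of $C$ inside the diagonal have the form $1_\Delta=\{(\delta,\delta)\mid\delta\in\Delta\}$, and these sets $\Delta$ are called \emph{fibers}. Let $e=1_\Delta$ be such a member, and let $g\in\cB$ be a permutation matrix. Then $ge\in C$. Indeed, if $r\in C$ is contained in $ge$, then $r^tr\in\cB$ is a nonempty relation contained in $e$, so $r^tr=e$ and $r=ge$. By transposition, $eg\in C$ too. Since distinct members of $C$ are disjoint, it follows that
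\begin{gather}
ege=0\quad\text{or}\quad ege=ge=eg,\label{dich}\\
\text{$g$ fixes some point of $\Delta$}\iff\text{$g$ fixes every point of $\Delta$}\iff ege=e.\label{fiber}
\end{gather}

Suppose now that a regular thin Jordan scheme $(\Omega,S)$ is the algebraic fusion of $(\Omega,C)$ by $\Phi$. Then $S\subseteq\cB$, and $\Phi$ fixes every member of $S$. Since $1\in S$, the group $\Phi$ is transitive on the relations $1_\Delta$. The next statement is a local version of the argument with switched pairs in \cite[Section 4]{MPW25}.

\begin{prop}\label{switch}
Let $\phi\in\Phi$, let $e=1_\Delta$ for a fiber $\Delta$, and put $f=\phi(e)$. Then one of the following holds simultaneously for all $x,y,z\in S$ with $eye=0$:
\begin{enumerate}[(a)]
\item $\phi(exyze)=fxyzf$;
\item $\phi(exyze)=fzyxf$.
\end{enumerate}
\end{prop}

\begin{proof}
For $x\in S$, the map $\phi$ sends $xe+ex$ to $xf+fx$, and all four summands belong to $C$. So the pair $(\phi(xe),\phi(ex))$ equals $(xf,fx)$ or $(fx,xf)$. Call $x$ \emph{direct} in the first case and \emph{reversed} in the second. It is both if $xf=fx$.

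Suppose that $x$ is not reversed and $z$ is not direct. Then $fxf=fzf=0$ by \eqref{dich}, and so
\[
\phi(xe\star ez)=xf\star zf=0.
\]
This is impossible, since $xe\star ez=xez+ezxe$ is a sum of nonnegative matrices and $xez\neq0$. Hence all members of $S$ are direct, or all are reversed.

By \eqref{triple}, $\phi$ preserves triple products. If $eye=0$, it follows that $fyf=\phi(eye)=0$. Now apply $\phi$ to
\[
exyze=(ex)y(ze)+(ze)y(ex).
\]
The result is $(fx)y(zf)+(zf)y(fx)=fxyzf$ if all members of $S$ are direct, and $(xf)y(fz)+(fz)y(xf)=fzyxf$ if all are reversed.
\end{proof}

\begin{theorem}
If $L$ is a finite nonassociative RA-loop, then $\XX(L)$ is autonomous.
\end{theorem}

\begin{proof}
Suppose that $\XX(L)=(\Omega,S)$ is an algebraic fusion as above. Work in the loop at a point $\omega$, and choose $a,b,w\in S$ with $[a,b,w]\ne0$. By \eqref{L} and \eqref{R}, the associator of these elements is nonzero in every order. Let $\Delta$ and $\Gamma$ be the fibers containing $\omega$ and $w\omega$. Put $e=1_\Delta$ and $f=1_\Gamma$, and choose $\phi\in\Phi$ with $\phi(e)=f$.

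By \eqref{assoc}, the permutation $(b\diamond w)^{-1}bw$ fixes $\omega$ but not $a\omega$. So $a\omega\notin\Delta$ by \eqref{fiber}, and $eae=0$ by \eqref{dich}. We may therefore apply Proposition~\ref{switch} with $y=a$. In view of \eqref{fiber}, it says that whenever $xaz$ fixes $\omega$, the point $w\omega$ is fixed by $xaz$ in case (a), and by $zax$ in case (b).

In case (a), take $x=(a\diamond b)^{-1}$ and $z=b$. Then \eqref{assoc} gives $[a,b,w]=0$, a contradiction.

In case (b), take $x=(a\diamond w)^{-1}$ and $z=w$. Then $xaw$ fixes $\omega$ and $wax$ fixes $w\omega$. So both $xa$ and $ax$ send $w\omega$ to $\omega$. By \eqref{commute} we have $xa\in S$, and therefore $xa=w^{-1}$. Thus $aw=x^{-1}\in S$ and $[a,w,b]=0$, again a contradiction.
\end{proof}

\end{document}
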